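\documentclass[reqno,11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\To}{\longrightarrow}

\title[Sphere bundles and graph hypersurfaces]{Sphere bundles and framings for graph hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brown and Doryn that denominator reduction computes the top weight part of the cohomology of a graph hypersurface complement. Every step comes from one lemma, on families of circles or two-spheres which degenerate to affine spaces. The argument needs no three-valent vertex and no five-invariant, and it carries the Feynman form along with the cohomology. Their results on framings, including the eight-loop counter-example, follow from it.
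\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with edges $1,\ldots,N$ and first Betti number $h$. Multiple edges and self-loops are allowed. A sum over the spanning trees $T$ of $G$ gives the graph polynomial
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e\ ,$$
which has degree $h$ and cuts out the graph hypersurface $X_G\subset\PP^{N-1}$. On any projective space with coordinates $x_i$, put $\Omega=\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_n$. If $N=2h$, the Feynman form
$$\omega_G=\frac{\Omega}{\Psi_G^2}$$
has a class in $H^{N-1}(\PP^{N-1}\backslash X_G)$. Bloch, Esnault and Kreimer \cite{BEK} asked when the Feynman form spans a Tate piece of maximal weight, and showed that this class does so for the wheels. Some zig-zag graphs were treated by Doryn \cite{Do1}. Brown and Doryn \cite{BD} then related the top weight part for a general graph to the denominator reduction of \cite{Br}. The purpose of this paper is to give a simpler proof of their theorem.

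\subsection{Denominators and the main theorem}\label{sectdenom}
Start from $D_0=\Psi_G^2$, and define $D_m$ up to sign for $1\leq m\leq N-1$ by the following rules. The coefficients $f^m,f_m,g^m,g_m$ are polynomials not involving $\alpha_m$.
\begin{itemize}
\item For $m=1,3$, write $D_{m-1}=\pm(f^m\alpha_m+f_m)^2$ and put $D_m=f^mf_m$.
\item For any other $m$, if $D_{m-1}=(f^m\alpha_m+f_m)(g^m\alpha_m+g_m)$, put $D_m=f^mg_m-f_mg^m$. If there is no such factorization, stop.
\end{itemize}
In the second rule $D_m^2$ is the discriminant of $D_{m-1}$, so the choice of factors is immaterial. The polynomials $D_0,\ldots,D_4$ always exist (\S\ref{sectpoly}). For $N=2h$, each $D_k$ is zero or homogeneous of degree $N-k$ in $N-k$ variables, and we set
$$V_k=\PP^{N-k-1}\backslash\cV(D_k)\ ,\qquad \omega_k=\Omega/D_k\ ,$$
where $\cV$ denotes the zero locus. Thus $V_0=\PP^{N-1}\backslash X_G$ and $\omega_0=\omega_G$.

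\begin{theorem}[{\cite[Theorem 2]{BD}}]\label{thmmain}
Let $G$ be connected, with $N=2h\geq5$. Then $H^{N-1}(V_0)$ has no weights above $2N-6$, and
$$\gr^W_{2N-6}H^{N-1}(V_0)\cong\big(\gr^W_{2N-2k-2}H^{N-k-1}(V_k)\big)(2-k)$$
whenever $k\geq3$ and $D_k$ is defined.
\end{theorem}

We prove this in every cohomological degree, for both the weight and Hodge filtrations, and in a way which matches $\omega_G$ with $\omega_k$ (theorem \ref{thmfull}).

One convention deserves comment. If $m\geq4$ and $D_{m-1}$ is a square, our rule gives $D_m=0$. This is the rule of \cite{BS}, and the one used in the proof in \cite{BD}. The introduction of \cite{BD} also allows one to continue with $f^mf_m$ at such a step. That continuation must be excluded, because the theorem is false for it (remark \ref{remsquare}).

\subsection{Tate and non-Tate framings}
The graph has \emph{weight drop} if some $D_k$ vanishes. It is \emph{denominator reducible without weight drop} if $D_{N-1}$ is defined and non-zero for some ordering of the edges.

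\begin{corollary}\label{corframing}
Let $G$ be as in theorem \ref{thmmain}, and let $H=H^{N-1}(V_0)$.
\begin{enumerate}
\item One always has $\dim F^{N-3}H\leq1$, and $\gr^W_{2N-6}H$ is $0$ or $\QQ(3-N)$.
\item If $G$ is denominator reducible without weight drop, then $\gr^W_{2N-6}H\cong\QQ(3-N)$, and its de Rham realization is spanned by $[\omega_G]$.
\item If $G$ has weight drop, the weights of $H$ are at most $2N-8$.
\end{enumerate}
\end{corollary}

Parts (2) and (3) give corollaries 3 and 4 of \cite{BD}. We also recover their non-Tate example. Here the image of a class in $\gr^{p,q}$ means its component in Deligne's splitting (\S\ref{sectcohom}).

\begin{theorem}[{\cite[Theorem 5]{BD}}]\label{thmG8}
For the eight-loop graph $G_8$ of Brown and Schnetz \cite{BS}, the space $\gr^{13,11}H^{15}(\PP^{15}\backslash X_{G_8})$ has dimension one, and the image of $[\omega_{G_8}]$ in it is non-zero.
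\end{theorem}

\subsection{The method and earlier work}
The proof in \cite{BD} stratifies $X_G$ using identities special to a three-valent vertex, treats vertices of lower valency separately, and passes to an arbitrary ordering of the edges through the symmetry of the five-invariant. It relies on a theorem of Bloch, Esnault and Levine \cite{BEL}. The forms are then followed by a second argument, which needs smoothness results for graph hypersurfaces.

We instead let the variables to be eliminated run over $\PP^1$. Eliminating one variable gives a family of homotopy circles, and eliminating the pair $\alpha_1,\alpha_2$ or $\alpha_3,\alpha_4$ gives a family of homotopy two-spheres. The non-empty degenerate fibres are affine spaces. In each case the reduction is integration over the sphere, so its effect on the form is immediate. Only one error term is not disposed of by dimension, degree or induction, and it is handled by linear algebra (lemma \ref{lemkernel}).

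Several ingredients are borrowed. Elimination of linear variables was used for point counts by Stembridge \cite{St}, and combined with the Chevalley--Warning theorem in \cite{BS}. Doryn \cite{Do2} eliminates four variables in two pairs, again for point counts. He shows by Dodgson identities that the locus $Z$ of lemma \ref{lemkernel} has $0$ points modulo $q$ when edges $1,2$ meet at a vertex of valency three or four. Our treatment of $Z$, for any two edges, adapts the incidence variety of \cite[\S4]{BEK}. Lemma \ref{lemCW} is the classical top-degree case of the comparison between the Hodge and pole order filtrations \cite{DD}; see also \cite{BDu}. It uses the vanishing theorem for affine varieties, which \cite{BD} chose to avoid because it is not known to be motivic. The changes of variables in \S\ref{sectG8} are those of \cite{BS}.

\section{Preliminaries}

We recall the facts about graph polynomials and mixed Hodge structures that will be used. Varieties are over $\CC$, and cohomology has rational coefficients.

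\subsection{Graph polynomials}\label{sectpoly}
Choose a basis of $H_1(G;\ZZ)\subset\ZZ^N$, and let $v_e\in\ZZ^h$ list the coefficients of the edge $e$ in the basis cycles. The matrix-tree theorem \cite[\S2]{BEK} reads
$$\Psi_G=\det M(\alpha)\ ,\qquad M(\alpha)=\sum_e\alpha_e\,v_ev_e^T\ .$$
By its definition $\Psi_G$ is multilinear, that is, of degree at most one in each variable. The derivative $\partial_e\Psi_G$ is zero if $e$ is a bridge, and is $\Psi_{G\backslash e}$ otherwise.

For a multilinear polynomial $\Theta=(f^1x_1+f_1)x_2+(g^1x_1+g_1)$ in $x_1,\ldots,x_n$, put
$$\Delta\Theta=f^1g_1-f_1g^1=\Theta\,\partial_1\partial_2\Theta-\partial_1\Theta\,\partial_2\Theta\ .$$
This is a polynomial in $x_3,\ldots,x_n$ of degree at most two in each. Up to sign, it results from applying the two rules of \S\ref{sectdenom} to $\Theta^2$ in turn. The formula $\partial_1\partial_2\log\det M=-(v_1^TM^{-1}v_2)^2$ gives Dodgson's identity
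$$\Delta\Psi_G=-P^2\ ,\qquad P=v_1^T\,\mathrm{adj}(M)\,v_2\ .$$
It follows that $P$ is multilinear in $\alpha_3,\ldots,\alpha_N$, and is zero or homogeneous of degree $h-1$. Therefore $D_0,\ldots,D_4$ exist, and
\begin{equation}\label{D2D4}
D_2=\pm\Delta\Psi_G=\pm P^2\ ,\qquad D_4=\pm\Delta P\ .
\end{equation}

\subsection{Cohomology and the Hodge filtration}\label{sectcohom}
The following facts are standard \cite{De,PS}. A mixed Hodge structure $H$ has a functorial splitting $H_\CC=\bigoplus I^{p,q}$, due to Deligne, with
$$F^mH=\bigoplus_{p\geq m}I^{p,q}\ ,\qquad W_wH_\CC=\bigoplus_{p+q\leq w}I^{p,q}\ ,\qquad \dim I^{p,q}=\dim I^{q,p}\ .$$
It identifies $I^{p,q}$ with $\gr^{p,q}=\gr_F^p\gr^W_{p+q}$. All these functors are exact.

\begin{definition}
Write $H\sim_mH'$ if $H$ and $H'$ are joined by a chain of morphisms of mixed Hodge structures, in either direction, each bijective on $F^m$. The relation \emph{matches} $\eta\in H_\CC$ with $\eta'\in H'_\CC$ if the terms of the chain carry classes, beginning with $\eta$ and ending with $\eta'$, which the morphisms respect up to non-zero scalars.
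\end{definition}

The kernels and cokernels in such a chain have $F^m=0$, so by symmetry their types satisfy $p,q<m$. Hence $H\sim_mH'$ gives isomorphisms
\begin{equation}\label{graded}
\gr^W_wH\cong\gr^W_wH'\quad(w\geq2m-1)\ ,\qquad I^{p,q}H\cong I^{p,q}H'\quad(p\geq m)\ .
\end{equation}
The components of matched classes correspond, up to a non-zero scalar. Note also that $H(-1)\sim_{m+1}H'(-1)$.

Let $Y$ be smooth of dimension $n$. Then $F^pH^j(Y)=0$ for $p>\min(j,n)$, and if $Y$ is affine then $H^j(Y)=0$ for $j>n$. A regular $n$-form on $Y$ is \emph{logarithmic} if it has at most simple poles on one, or equivalently every, smooth compactification with normal crossing boundary. Taking classes identifies the space of these forms with $F^nH^n(Y)$.

Finally, let $Z\subset Y$ be smooth and closed of codimension $c$. The Gysin sequence
$$H^{j-2c}(Z)(-c)\To H^j(Y)\To H^j(Y\backslash Z)\To H^{j+1-2c}(Z)(-c)$$
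shows that, by restriction,
\begin{equation}\label{gysin}
F^{m-c}H^\bullet(Z)=0\quad\Longrightarrow\quad H^j(Y)\sim_mH^j(Y\backslash Z)\ \hbox{ for all } j\ .
\end{equation}

\subsection{A Chevalley--Warning lemma}
For $\Phi\in\CC[x_1,\ldots,x_n]$, where $n\geq1$, put
$$U(\Phi)=\AAA^n\backslash\cV(\Phi)\ ,\qquad \eta_\Phi=\frac{dx_1\cdots dx_n}{\Phi}\ .$$
If $\Phi=0$, then $U(\Phi)$ is empty and $\eta_\Phi$ stands for the zero class.

\begin{lemma}\label{lemCW}
If $\deg\Phi<n$, then $F^nH^\bullet(U(\Phi))=0$. If $\deg\Phi=n$, every logarithmic $n$-form on $U(\Phi)$ is a constant multiple of $\eta_\Phi$.
\end{lemma}

\begin{proof}
Since $U(\Phi)$ is smooth and affine, $F^nH^j$ vanishes for $j\neq n$. Take a compactification which dominates $\PP^n$. A non-zero logarithmic $n$-form has at most simple poles along the components of $\cV(\Phi)$, so it equals $g\,\eta_\Phi$ for a polynomial $g$. Its pole along the hyperplane at infinity has order $n+1+\deg g-\deg\Phi$, which must also be at most one. Thus $\deg g\leq\deg\Phi-n$.
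\end{proof}

\section{Denominator reduction for cohomology and forms}

We work with the affine complements $U(D_k)$, and return to projective space at the end.

\subsection{Integration over a sphere}
Let $f=f^1x+f_1$ and $g=g^1x+g_1$, where the coefficients are polynomials on an affine space $S$, and let $R=f^1g_1-f_1g^1$. We treat two cases together:
$$r=1\ ,\quad\Phi=fg\ ;\qquad\qquad r=2\ ,\quad\Phi=(fy+g)^2\ .$$
Homogenize $\Phi$ to degree two in $x$, and also in $y$ if $r=2$. Let $E\subset(\PP^1)^r\times S$ be the open set where it is non-zero. Then $E$ contains $U(\Phi)$, and $\eta_\Phi$ is regular on $E$ because $dx$ and $dy$ have double poles at infinity. The image of $E$ in $S$ is the open set $Y$ of points over which $\Phi$ does not vanish identically.

\begin{lemma}\label{lemsphere}
If $F^mH^\bullet(Y)=0$, then for all $j$,
$$H^j(E)\sim_mH^{j-r}(U(R))(-1)\ .$$
For $j=\dim E$, this matches $\eta_\Phi$ with $\eta_R$.
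\end{lemma}

\begin{proof}
Let $\pi:E\to Y$ be the projection. Put $Y_0=U(R)\subset Y$ and $E_0=\pi^{-1}(Y_0)$. Over $Y_0$, the function $z=f/g$ is a new coordinate on the first $\PP^1$, with $\partial z/\partial x=R/g^2$. It gives $E_0\cong Q\times Y_0$ and $\eta_\Phi=\theta\wedge\eta_R$, where
\begin{align*}
Q&=\GG_m\ , & \theta&=dz/z && (r=1)\ ,\\
Q&=(\PP^1\times\PP^1)\backslash\overline{\cV(1+zy)}\ , & \theta&=dz\,dy/(1+zy)^2 && (r=2)\ .
\end{align*}
The second $Q$ is an $\AAA^1$-bundle over $\PP^1$. So in both cases the reduced cohomology of $Q$ is $\QQ(-1)$, in degree $r$. It is spanned by $\theta$, whose integral over the circle $|z|=1$, or over the sphere $y=\bar z$, is $\pm2\pi i$. Therefore
\begin{equation}\label{kunneth}
H^j(E_0)=H^j(Y_0)\oplus H^{j-r}(Y_0)(-1)\ ,
\end{equation}
and $\eta_\Phi$ corresponds to $\eta_R$ in the second summand.

Over $Y\backslash Y_0$, the matrix of coefficients of $f$ and $g$ has rank one. For $r=1$, the forms $f,g$ are then non-zero with the same zero in $\PP^1$. For $r=2$, the bilinear form $fy+g$ is a product of two non-zero linear forms. Hence $E\backslash E_0\to Y\backslash Y_0$ is an $\AAA^r$-bundle. Since $Y$ and $\pi$ are smooth, Poincar\'e duality identifies
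$$\pi^*:H^j(Y,Y_0)\To H^j(E,E_0)$$
with pull-back along this bundle in Borel--Moore homology, which is an isomorphism. The long exact sequences of the two pairs therefore combine into an exact sequence
$$H^j(Y)\To H^j(E)\oplus H^j(Y_0)\To H^j(E_0)\To H^{j+1}(Y)\ .$$
By hypothesis the middle arrow is bijective on $F^m$. Cancelling $H^j(Y_0)$ by means of (\ref{kunneth}) proves the lemma.
\end{proof}

\subsection{The generic step}

\begin{proposition}\label{propgeneric}
If $fg$ has degree at most $n$ in $n\geq2$ variables, then for all $j$,
$$H^j(U(fg))\sim_nH^{j-1}(U(R))(-1)\ .$$
For $j=n$, this matches $\eta_{fg}$ with $\eta_R$.
\end{proposition}

\begin{proof}
Lemma \ref{lemsphere} applies with $r=1$ and $m=n$, since $\dim Y<n$. The complement of $U(fg)$ in $E$ is the divisor $\{\infty\}\times U(f^1g^1)$. As $f^1g^1$ has degree at most $n-2$ in $n-1$ variables, lemma \ref{lemCW} and (\ref{gysin}) give $H^j(E)\sim_nH^j(U(fg))$.
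\end{proof}

\subsection{A vanishing lemma}
For the first pair of edges, the bound on $H^\bullet(Y)$ given by the dimension has to be improved by one.

\begin{lemma}\label{lemkernel}
Let $G$ be connected, with $N>h+2$. Let $Y\subset\AAA^{N-2}$ be the set of $\beta=(\alpha_3,\ldots,\alpha_N)$ for which $\Psi_G(\alpha_1,\alpha_2,\beta)$ is not identically zero in $\alpha_1,\alpha_2$. Then $F^{N-2}H^\bullet(Y)=0$.
\end{lemma}

\begin{proof}
Put $Z=\AAA^{N-2}\backslash Y$ and
$$K_\beta=\{u\in\CC^h\ :\ v_1^Tu=v_2^Tu=0\ ,\ M(0,0,\beta)u=0\}\ .$$
We claim that $\beta\in Z$ if and only if $K_\beta\neq0$. One direction is clear, since every matrix $M(\alpha_1,\alpha_2,\beta)$ kills $K_\beta$. Conversely, suppose that these matrices are all singular. Choose one, $M$, with kernel of least dimension, and let $0\neq u\in\ker M$. Suppose that $v_1^Tu\neq0$. If $(M+v_1v_1^T)w=0$, then multiplying by $u^T$ and using the symmetry of $M$ gives $v_1^Tw=0$, and hence $Mw=0$. So the kernel of $M+v_1v_1^T$ lies in $\ker M$ and omits $u$, contrary to the choice of $M$. Thus $v_1^Tu=0$. Likewise $v_2^Tu=0$, so $u\in K_\beta$.

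Now consider the two projections of
$$\widetilde Z=\{(\beta,[u])\in\AAA^{N-2}\times\PP^{h-1}\ :\ u\in K_\beta\}\ .$$
The first is a proper surjection onto $Z$, and is a projective bundle over each stratum on which $\dim K_\beta$ is constant. Passing to a projective bundle only adds summands $H_c^\bullet(\,\cdot\,)(-i)$ with $i\geq1$, on which $\gr_F^0$ vanishes. By the localization sequence and the five lemma,
$$\gr_F^0H_c^\bullet(Z)\cong\gr_F^0H_c^\bullet(\widetilde Z)\ .$$
The non-empty fibres of the second projection are cut out of $\AAA^{N-2}$ by $h<N-2$ homogeneous linear equations. So $\widetilde Z$ is stratified by vector bundles of positive rank, and the right-hand side vanishes. Since $\gr_F^0H_c^\bullet(\AAA^{N-2})=0$ too, localization gives $\gr_F^0H_c^\bullet(Y)=0$. This is Poincar\'e dual to the assertion.
\end{proof}

\subsection{The first four edges}
The two initial weight drops are the cases $i=2$ and $i=1$ of the next proposition.

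\begin{proposition}\label{propinitial}
Let $\Theta$ be multilinear and homogeneous of degree $d$ in $n$ variables. Let $i\in\{1,2\}$, and if $i=2$ assume that $\Theta$ is the polynomial of a connected graph with $n$ edges. Suppose that $n\geq2d$ and $n>d+i$.
\begin{enumerate}
\item For all $j$, one has $H^j(U(\Theta))\sim_{n-i}H^{j-2}(U(\Delta\Theta))(-1)$. For $j=n$, this matches $\eta_{\Theta^2}$ with $\eta_{\Delta\Theta}$.
\item If $n>2d$, then $F^{n-i}H^\bullet(U(\Theta))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $i=1$ and then $i=2$, each by induction on $d$. If $\Theta$ is constant, then $U(\Delta\Theta)$ is empty and $U(\Theta)$ is empty or $\AAA^n$. Both statements hold because $n-i>0$.

Otherwise, form $E$ and $Y$ for $\Phi=\Theta^2$, with $r=2$ and $(x,y)=(x_1,x_2)$. Then $R=\Delta\Theta$. We have $F^{n-i}H^\bullet(Y)=0$: for $i=1$ because $\dim Y=n-2$, and for $i=2$ by lemma \ref{lemkernel}. So lemma \ref{lemsphere} gives (1) with $E$ in place of $U(\Theta)$.

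To obtain $U(\Theta)$ from $E$, first remove the locus $x_1=x_2=\infty$, which is a copy of $U(\partial_1\partial_2\Theta)$ in codimension two. Then remove the remaining divisors at infinity, which are copies of $U(\partial_1\Theta)$ and $U(\partial_2\Theta)$. The piece of codimension $c$, if non-empty, is defined by a polynomial of the same kind as $\Theta$, of degree $d-c$ in $n-c$ variables. Since $n-c>2(d-c)$ and $n-c>d-c+i$, its cohomology has $F^{n-c-i}=0$ by (2) and induction. Now (\ref{gysin}) gives $H^j(E)\sim_{n-i}H^j(U(\Theta))$, which proves (1).

By (1), statement (2) amounts to $F^{n-i-1}H^\bullet(U(\Delta\Theta))=0$. For $i=1$ this is lemma \ref{lemCW}, as $\Delta\Theta$ is zero or has degree $2d-2<n-2$. For $i=2$ we have $U(\Delta\Theta)=U(P)$, where $P$ is zero or multilinear of degree $d-1$ in $n-2$ variables. Since $n-2>2(d-1)$ and $n-2>d$, the case $i=1$ of (2) applies to $P$ and gives $F^{n-3}H^\bullet(U(P))=0$.
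\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thmfull}
Let $G$ be connected, with $N=2h\geq5$. Then $F^{N-2}H^\bullet(V_0)=0$. If $k\geq3$ and $D_k$ is defined, then for all $j$,
$$H^j(V_0)\sim_{N-3}H^{j-k}(V_k)(2-k)\ .$$
For $j=N-1$, this matches $\omega_G$ with $\omega_k$.
\end{theorem}

\begin{proof}
As $h\geq3$, proposition \ref{propinitial} applies to $\Psi_G$ with $i=2$ and to $P$ with $i=1$. By (\ref{D2D4}),
$$H^j(U(D_0))\sim_{N-2}H^{j-2}(U(D_2))(-1)\sim_{N-2}H^{j-4}(U(D_4))(-2)\ .$$
Each step from $D_{m-1}$ to $D_m$ with $m\geq4$ is covered by proposition \ref{propgeneric}, with $n=N-m+1$. Hence, for $k=3$ as well as for $k\geq4$,
\begin{equation}\label{affine}
H^j(U(D_0))\sim_{N-2}H^{j-k}(U(D_k))(2-k)\ ,
\end{equation}
and $\eta_{D_0}$ is matched with $\eta_{D_k}$. The right-hand side has $F^{N-1}=0$, because $U(D_k)\subset\AAA^{N-k}$. By (\ref{graded}), so does the left.

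It remains to pass to projective space. Let $D$ be homogeneous of degree $n$ in $n$ variables, and let $V=\PP^{n-1}\backslash\cV(D)$. The map $x\mapsto([x],D(x))$ identifies $U(D)/\mu_n$ with $V\times\GG_m$. The group $\mu_n$ acts through the connected group $\GG_m$, and so acts trivially on cohomology. Thus
\begin{equation}\label{cone}
H^{j+1}(U(D))=H^{j+1}(V)\oplus H^j(V)(-1)\ ,\qquad \eta_D=\pm\frac1n\,\frac{dD}{D}\wedge\frac{\Omega}{D}\ ,
\end{equation}
where the second formula is Euler's identity. If $F^{m+1}H^\bullet(U(D))=0$, it follows that $F^mH^\bullet(V)=0$, and then that $H^{j+1}(U(D))\sim_mH^j(V)(-1)$. Apply this to $D_0$ with $m=N-2$ and to $D_k$ with $m=N-k$. Substituting in (\ref{affine}) and twisting by $\QQ(1)$ completes the proof.
\end{proof}

Theorem \ref{thmmain} follows. The vanishing of $F^{N-2}$ means that all types satisfy $p,q\leq N-3$, so the weights are at most $2N-6$. The isomorphism is (\ref{graded}) with $m=N-3$ and $w=2N-6$.

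\begin{proof}[Proof of corollary \ref{corframing}]
By (\ref{affine}) and (\ref{cone}), $F^{N-3}H$ has the same dimension as $F^{N-3}H^{N-3}(U(D_3))$, which is at most one by lemma \ref{lemCW}. The only possible type in weight $2N-6$ is $(N-3,N-3)$, so (1) follows. For (2), take $k=N-1$ in theorem \ref{thmfull}. Then $V_k$ is a point and $\omega_k$ is a non-zero constant, and (\ref{graded}) gives the result. For (3), a zero denominator is followed only by zeros, so $V_k$ is empty for some $k\geq3$. Hence $F^{N-3}H=0$.
\end{proof}

\begin{remark}\label{remsquare}
Double two edges of a four-cycle. Label the parallel pairs $1,2$ and $3,4$, and the other edges $5,6$. Then $N=2h=6$, and
$$\pm P=\alpha_3\alpha_4+(\alpha_3+\alpha_4)(\alpha_5+\alpha_6)\ ,\qquad D_4=\pm(\alpha_5+\alpha_6)^2\ .$$
Here $V_4\cong\AAA^1$, so $\gr^W_6H^5(V_0)=0$, in agreement with $D_5=0$. The rule for squares would instead give $D_5=\alpha_6$, and the right-hand side of theorem \ref{thmmain} would be $\QQ(-3)$. So that rule cannot be admitted after the third step.
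\end{remark}

\section{The eight-loop counter-example}\label{sectG8}

We use two computations of Brown and Schnetz \cite[\S\S6--7]{BS}, on which \cite[\S5]{BD} also relies. First, for their ordering of the sixteen edges of $G_8$, the denominator $D_{11}$ is defined. With $\Gamma=\alpha_{14}\alpha_{15}+\alpha_{14}\alpha_{16}+\alpha_{15}\alpha_{16}$ and $B=\Gamma+\alpha_{12}(\alpha_{14}+\alpha_{16})$, it is
$$\pm D_{11}=\alpha_{13}^2\alpha_{15}B+\alpha_{12}(\Gamma+\alpha_{13}\alpha_{16})\big(B+\alpha_{13}(\alpha_{12}+\alpha_{14}+\alpha_{15})\big)\ .$$
Secondly, the quartic
$$T(a,b,c,d)=b(a+c)(ac+bd)-ad(b+c)(c+d)$$
defines a surface in $\PP^3$ which is birational to a K3 surface.

\subsection{The differential form}

\begin{lemma}\label{lembirational}
There is a birational map $\AAA^5\dashrightarrow\AAA^1\times\AAA^4$ which takes $\eta_{D_{11}}$ to $\pm\eta_{zT}$, where $z$ is the coordinate on $\AAA^1$.
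\end{lemma}

\begin{proof}
Put $(\alpha_{12},\ldots,\alpha_{16})=t\,(\gamma x,\gamma y,u,v,1)$, where $\gamma=uv+u+v$. The Jacobian is $\pm t^4\gamma^2$, and $D_{11}=\pm t^5\gamma^3L$ with
$$L=y^2v(1+x+xu)+x(1+y)(1+x+xu+yu+yv+xy\gamma)\ .$$
Both $\gamma$ and $L$ are linear in $u$, with resultant
$$R=y^2v(1+v+x)+x(1+y)(1+v+x+yv^2)\ .$$
Replacing $u$ by $z=\gamma/L$ therefore gives
$$\eta_{D_{11}}=\pm\frac{dz}{z}\wedge\frac{dt}{t}\wedge\frac{dx\,dy\,dv}{R}\ .$$
Finally put $(a,b,c,d)=t\,(1+y+vy,\,1+x,\,v,\,1)$. The Jacobian is $\pm t^3(1+v)$, and expanding gives $T=t^4(1+v)R$. So the product of the last two factors is $\pm\eta_T$.
\end{proof}

\subsection{The Hodge type}

\begin{proof}[Proof of theorem \ref{thmG8}]
Curves and points have no cohomology of type $(0,2)$. By localization, $I^{0,2}H^2(\cV(T))$ therefore agrees with the corresponding space for the K3 surface, and is non-zero. Localization in $\PP^3$ and duality give $I^{3,1}H^3(\PP^3\backslash\cV(T))\neq0$. Hence $I^{5,3}H^5(U(zT))\neq0$, by (\ref{cone}) and the K\"unneth formula. Lemma \ref{lemCW} now forces $\eta_{zT}$ to be logarithmic, with class in $I^{5,3}$.

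By lemma \ref{lembirational}, $U(D_{11})$ and $U(zT)$ share a dense open set $U'$ on which their forms agree up to sign. The restriction of $\eta_{zT}$ to $U'$ is logarithmic, so its class is a non-zero element of $I^{5,3}H^5(U')$. Choose a normal crossing compactification of $U'$ which dominates one of $U(D_{11})$. A form has the same order of pole along a divisor as along its strict transform, so $\eta_{D_{11}}$ is logarithmic on $U(D_{11})$. By lemma \ref{lemCW} it spans $F^5H^5(U(D_{11}))$. This line is a single $I^{5,q}$, and restriction to $U'$ shows that $q=3$.

By (\ref{cone}), $\omega_{11}$ spans the line $I^{4,2}H^4(V_{11})$. Theorem \ref{thmfull}, with $N=16$ and $k=11$, identifies this line with $I^{13,11}H^{15}(V_0)$ and matches $\omega_{11}$ with $\omega_{G_8}$.
\end{proof}

In particular, $[\omega_{G_8}]$ does not lie in the complexification of any mixed Tate substructure of $H^{15}(\PP^{15}\backslash X_{G_8})$.

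\end{document}
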